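# The Quantum Noise Limit of Passive Signal Recycling in Advanced LIGO

Claude

*Autonomous unpublished manuscript*

**Abstract.** The signal recycling mirror of Advanced LIGO can be replaced by any passive optical network. Here we determine exactly the least arm power with which such an interferometer reaches a prescribed quantum noise curve, radiation pressure included, and construct networks that approach it. Over a fixed band this power grows as the cube of the logarithm of the sensitivity, whereas every design with a fixed number of optical modes requires a power law. The logarithmic scaling survives any fixed detection loss. With small internal loss it continues to within a polylogarithmic factor of the dissipation limit.

## 1 Introduction

Laser interferometers have observed gravitational waves (GWs) since 2015 [1], and the quantum noise of light limits much of their band. The Advanced LIGO design described by Waldman [2] shapes this noise with one signal recycling mirror. Detuning the mirror takes the noise below the Standard Quantum Limit (SQL) over a bandwidth $\Delta f\sim f$, at a cost elsewhere. Frequency-dependent squeezing has since brought LIGO's quantum noise as much as 3 dB below the SQL [3].

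Without an optical spring, passive recycling obeys Mizuno's theorem: the arm power must grow in proportion to the integrated inverse noise [4,5]. Khalili observed that a spring which cancels the mirror's inertia would evade this cost [6]. Double springs [7], negative optical inertia [8] and paired carriers [9] develop related ideas, and particular intracavity filters have been optimized numerically [10,11]. Miao et al. bounded the noise for a given spring and proposed shaping it with filters, expecting loss to be the only limitation [12]. Loss does set a floor [13], which the shot noise of bidirectional internal squeezing can reach [14]. To our knowledge, neither the best passive network nor the limit that causality places on it has been found.

This article solves the passive problem. For mirror mass $M$, arm length $L$, laser frequency $\omega_0$ and power $P$ per arm, let

$$J=\frac{8\omega_0P}{McL}. \tag{1}$$

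We show that the best lossless strain noise over a band of angular width $\beta$ falls as

$$S_h\propto\exp\left[-(\pi+o(1))\,(6J)^{1/3}/\beta\right],\qquad J\to\infty, \tag{2}$$

and that no passive network does better. We begin with the optical model. We then derive an exact sum rule, the optimal network, its power scaling and the effect of loss. The last section gives numbers for Advanced LIGO.

The approach follows the spirit of the Bode–Fano limits [15]. Writing an extremal function as the sine of a Herglotz function is a classical device of approximation and spectral theory [16].

## 2 Recycling Network Design

Well below the arm free spectral range, the differential mode reduces to a single cavity [17]. A free mass $M$ at position $x$ feels the force $F=ML\ddot h/2$. It couples to the arm mode $a$ through $-\hbar Gx(a+a^\dagger)$, where $2\hbar G^2/M=J$.

A *passive network* consists of finitely many damped optical modes, including $a$, which exchange photons with each other and with any number of ports. It has no gain and no other moving parts. Several carriers are covered by taking $J=\sum J_k$ and $a=\sum\sqrt{J_k/J}\,a_k$ in their rotating frames. The inputs may be in any stationary state in which no quadrature has less than $e^{-2r}$ times the vacuum noise. Any stationary linear readout is allowed. An unstable spring may be controlled by feedback, which leaves the signal-referred noise unchanged [18].

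With the mass held fixed, write $J[a(t),a^\dagger(0)]=\int n(\omega)e^{-i\omega t}d\omega$. The density $n$ is rational and nonnegative, and its integral is $J$. The mechanical response is $-1/(MD)$, where

$$D(z)=z^2+K(z),\qquad K(z)=\frac12\int n(\omega)\left[\frac1{\omega-z}+\frac1{\omega+z}\right]d\omega \tag{3}$$

for $\operatorname{Im}z>0$. At a signal frequency $\Omega>0$, define $p,q\ge0$ by $p^2=\frac\pi2n(\Omega)$ and $q^2=\frac\pi2n(-\Omega)$. Then

$$\operatorname{Im}D=p^2-q^2,\qquad J=\frac2\pi\int_0^\infty(p^2+q^2)\,d\Omega. \tag{4}$$

Let $a_\pm$ be the normalized combinations of input fields that drive the arm at the two sidebands, and let $o_\pm$ be the corresponding outputs. With $X=\sqrt{2M/\hbar}\,x$ and $s=F/\sqrt{2\hbar M}$, and with free propagation phases absorbed,

$$DX=-2(pa_++qa_-^\dagger+s),\qquad o_+=a_++ipX,\qquad o_-^\dagger=a_-^\dagger-iqX. \tag{5}$$

In vacuum, each of $a_\pm$ contributes unit one-sided noise. A noise $S$ referred to $s$ corresponds to $S_h=8\hbar S/(ML^2\Omega^4)$, and the SQL is $S=\Omega^2$.

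A readout has the form $k_+o_++k_-o_-^\dagger$ plus fields that carry no signal. Scaled to unit gain, it equals $s+u_+a_++u_-a_-^\dagger+\cdots$, where

$$D=-2i(k_+p-k_-q),\qquad u_+=k_++p,\qquad u_-=k_-+q. \tag{6}$$

Equations (4) and (6) give $D^*=-2i(u_+p-u_-q)$. The record commutes with itself, so the squared moduli of its annihilation coefficients and of its creation coefficients have the same sum, say $u^2$. Hence $|D|\le2u(p+q)$ and $S\ge2u^2e^{-2r}$, which gives

$$S\ge\frac{e^{-2r}|D|^2}{2(p+q)^2}. \tag{7}$$

Equality holds for $u_+=-u_-=iD^*/[2(p+q)]$ with that input quadrature squeezed. This choice has $|k_+|=|k_-|$, so on a single port it is homodyne detection at a frequency-dependent angle [19]. Equation (7) is essentially known [12,20]. Our task is to optimize it over all networks.

Fix a band $B=[\Omega_1,\Omega_2]$ with $\Omega_1>0$ and width $\beta$. Describe a continuous, positive target $S_h$ by

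$$W=\frac{4\hbar e^{-2r}}{ML^2\Omega^4S_h}\quad\text{on }B,$$

and set $W=0$ elsewhere. A network can meet the target exactly when $(p+q)^2\ge W|D|^2$ on $B$. We call the infimum of $J$ over such networks $J_{\min}$.

Put $\sigma=p+q$ and $\delta=p-q$. By Eq. (4), a given $D$ costs at least

$$\mathcal C(D)=\frac1\pi\int_0^\infty E(D)\,d\Omega,\qquad E(D)=\min\{\sigma^2+\delta^2:\ \sigma\delta=\operatorname{Im}D,\ |\delta|\le\sigma,\ \sigma^2\ge W|D|^2\}. \tag{8}$$

The minimum occurs at $\sigma^2=\max(W|D|^2,|\operatorname{Im}D|)$. Thus $E=2|\operatorname{Im}D|$ outside the band and $E\le W|D|^2+1/W$ inside. The function $E$ is convex, because in the variables $(p^2,q^2,D)$ the objective is linear and the constraints define a convex set. Without a spring, $D=\Omega^2$ and we recover Mizuno's requirement,

$$J\ge J_{\rm M}=\frac1\pi\int_B\Omega^4W\,d\Omega. \tag{9}$$

Every causal spring can be approximated at the cost (8). Let $\mathcal A$ be the class of functions $K$ that are analytic on the closed upper half plane, are $O(z^{-2})$ there, and satisfy $K(-z^*)=K(z)^*$. We claim that

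$$J_{\min}=\inf_{K\in\mathcal A}\mathcal C(z^2+K). \tag{10}$$

Every network has $K\in\mathcal A$, which gives one inequality. For the other, take $K\in\mathcal A$ and form $n$ from the minimizers in Eq. (8). Add an even function of arbitrarily small integral so that $n$ is continuous and the target is strictly met. By Cauchy's formula, this $n$ reproduces $K$.

Now convolve $n$ with a Lorentzian of small half-width $y$, which replaces $K(z)$ by $K(z+iy)$, and approximate the convolution by a finite sum of Lorentzians. Both steps change $n$ on $\pm B$, and $K$ on the closed half plane, by uniformly small amounts. The target is therefore still met. If $z^2+K$ had no zeros in the closed half plane, the approximation has none and is stable.

A sum of Lorentzians describes independent damped modes, with $a$ a normalized combination of them. Tridiagonalizing turns them into a chain of coupled cavities that begins with the arm.

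A single port also suffices. Factor $n=|U/V|^2$, with the roots of the polynomial $V$ in the lower half plane. The mode responses of a cascade of cavities with these poles form an orthonormal basis of the functions $U/V$ with $\deg U<\deg V$. Some normalized combination of the modes therefore has density $n$, and a unitary change of basis makes it the arm mode. Ref. [21] treats the optical synthesis of such linear systems.

## 3 Quantum Noise Limits

In estimates we use units with $\Omega_2=1$. The letter $C$ denotes positive constants that are independent of the large or small parameter under discussion.

### 3.1 The Sum Rule

For real $v\in L^2(B)$, define

$$\varphi(z)=\frac{2z}{\pi}\int_B\frac{v(t)\,dt}{t^2-z^2}. \tag{11}$$

Call $v$ *admissible* if $|\varphi|\le1$ on the real axis outside $\pm B$. On $B$, where $\operatorname{Im}\varphi=v$, write $\varphi=\sin w$ with $w=\psi+i\rho$. The value of $\sinh^2\rho$ does not depend on the branch.

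**Result 1.** *For every target,*

$$J_{\min}=\max_{v\ \mathrm{admissible}}\ \frac1\pi\int_B\left[2\Omega^2v-\frac{\sinh^2\rho}{W}\right]d\Omega. \tag{12}$$

The proof rests on a pointwise inequality. For $\sigma$ and $\delta$ as in Eq. (8), the Cauchy–Schwarz inequality gives

$$\begin{aligned}
\operatorname{Im}(D\sin w)&=\operatorname{Im}D\,\sin\psi\cosh\rho+\operatorname{Re}D\,\cos\psi\sinh\rho\\
&\le\left[(\operatorname{Im}D)^2+|D|^2\sinh^2\rho\right]^{1/2}\le\sigma\left[\delta^2+\sinh^2\rho/W\right]^{1/2}.
\end{aligned}$$

By the inequality of arithmetic and geometric means,

$$2\operatorname{Im}(D\sin w)\le E(D)+\frac{\sinh^2\rho}{W}. \tag{13}$$

Equality holds at

$$D=\frac{\sinh2\rho}{2W\cos w}, \tag{14}$$

read as $D=0$ when $\rho=0$. To check this, take $\sigma^2=W|D|^2$ and use $|\cos w|^2=\cosh^2\rho-\sin^2\psi$. One finds $\operatorname{Im}(D\sin w)=\sigma^2$ and $\delta/\sigma=\sin\psi/\cosh\rho$. It follows that $|\delta|\le\sigma$ and $\sigma^2-\delta^2=\sinh^2\rho/W$, as required.

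Both $K\in\mathcal A$ and $\varphi$ belong to the Hardy space $H^2$ of the upper half plane [22], so $\int_{\mathbb R}K\varphi=0$. By symmetry,

$$\int_0^\infty\operatorname{Im}(D\varphi)\,d\Omega=\int_B\Omega^2v\,d\Omega. \tag{15}$$

Outside the band, $2\operatorname{Im}(D\varphi)\le2|\operatorname{Im}D|=E$. Together with Eq. (13), this shows that every admissible $v$ gives a lower bound on $J_{\min}$.

It remains to find a $v$ for which the bound is exact. Regard $D$ as a pair consisting of its values in $L^2(B)$ and its imaginary part in $L^1$ outside $B$. On this space $\mathcal C$ is convex and bounded on bounded sets, hence continuous. By Eq. (10) and the Hahn–Banach theorem, there is a continuous real-linear functional $\ell$ that vanishes on $\mathcal A$ and satisfies

$$\mathcal C(D)\ge J_{\min}+\ell(D-\Omega^2) \tag{16}$$

for every such pair. Write $\ell(D)=\frac2\pi\int_0^\infty\operatorname{Im}(D\varphi)\,d\Omega$, where $\varphi$ is square integrable on $B$, and real and bounded elsewhere. Scaling up the out-of-band part of $D$ in Eq. (16) shows that $|\varphi|\le1$ there.

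Extend $\varphi$ by $\varphi(-\Omega)=-\varphi(\Omega)^*$. Since $\ell$ vanishes on $\mathcal A$, we have $\int_{\mathbb R}K\varphi=0$ for all complex combinations of members of $\mathcal A$. These include $1/[(z+i)(z-\zeta)]$ for every $\operatorname{Im}\zeta<0$, so $\varphi/(z+i)\in H^2$. Hence $\varphi$ differs from the Cauchy transform of its imaginary part by a real constant, which is zero by symmetry. It therefore has the form (11) and is admissible.

Finally, take $D$ from Eq. (14) on $B$, with $\operatorname{Im}D=0$ elsewhere. This $D$ is square integrable on $B$, because $|D|\le\cosh\rho/W$ and $\cosh^2\rho\le1+|\varphi|^2$. By the equality case of Eq. (13), Eq. (16) now says that $J_{\min}$ is at most the integral in Eq. (12). This proves Result 1.

### 3.2 The Optimal Network

For both weak and strong targets, the maximization reduces to one scalar equation. Given a frequency $b>0$ outside $B$, define

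$$\sinh2\rho=2W(\Omega^2-b^2),\qquad w(z)=\frac{2z}\pi\int_B\frac{\rho(t)\,dt}{t^2-z^2},\qquad m_k=\frac2\pi\int_Bt^k\rho\,dt. \tag{17}$$

**Result 2.** *Suppose that $m_0^2=2b^2$ and $|w(b)|\le\pi/2$. Then*

$$J_{\min}=m_2-\frac{m_0^3}{6}-\frac1\pi\int_B(\Omega^2-b^2)\tanh\rho\,d\Omega. \tag{18}$$

*This power is approached by finite networks that are stable without feedback. Their response approximates*

$$D_0(z)=\frac{z^2-b^2}{\cos w(z)}. \tag{19}$$

For the lower bound, note that $\operatorname{Im}w$ is bounded and that $w$ is real on the axis outside $\pm B$. Thus $\varphi=\sin w$ is admissible. Since $w=-m_0/z-m_2/z^3-\cdots$, comparing the $z^{-3}$ terms of Eq. (11) gives

$$\frac2\pi\int_B\Omega^2v\,d\Omega=m_2-\frac{m_0^3}6. \tag{20}$$

Also $\sinh^2\rho/W=(\Omega^2-b^2)\tanh\rho$. Result 1 therefore bounds $J_{\min}$ from below by Eq. (18).

For the construction, observe that $\rho$ has one sign. So $\operatorname{Im}w\ne0$ in the open upper half plane, and $D_0$ has neither poles nor zeros there. The functions $\tan w\pm\sec w=\tan(w/2\pm\pi/4)$ have imaginary parts of one sign and are analytic at infinity. By Herglotz's theorem, each is a constant plus the Cauchy transform of a finite, compactly supported measure.

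For $\Omega\in B$ and $0<y<\beta$, the Poisson formula gives $|\operatorname{Im}w(\Omega+iy)|\ge\frac14\min|\rho|$. Both functions are bounded there, so the measures are absolutely continuous on the closed band. At the remaining positive frequencies they consist of point masses at the zeros $\Omega_k$ of $\cos w$.

Multiplying by $z^2-b^2$ gives similar representations of $D_0$ and $D_0\sin w$, each with a polynomial part. The condition $m_0^2=2b^2$ gives

$$D_0=z^2+O(z^{-2}),\qquad D_0\sin w=-m_0z-\frac{m_2-m_0^3/6}{z}+O(z^{-3}). \tag{21}$$

Thus $D_0$ has the form (3) with a positive measure $n_0$ made of two parts:

- On $\pm B$, it is the density given by the minimizers in Eq. (8).
- For each $\Omega_k$, it has a sharp line of weight $J_k=2|\Omega_k^2-b^2|/|w'(\Omega_k)|$. The line lies at $+\Omega_k$ if the residue of $D_0$ is negative, and at $-\Omega_k$ otherwise.

The $1/z$ term in Eq. (21) fixes the total mass of the measure that represents $D_0\sin w$:

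$$m_2-\frac{m_0^3}6=\frac2\pi\int_B\operatorname{Im}(D_0\sin w)\,d\Omega+\sum_k\frac{2(\Omega_k^2-b^2)}{w'(\Omega_k)}. \tag{22}$$

Outside the band, $w'$ has the sign of $\rho$, and $w(0)=w(\infty)=0$. The condition $|w(b)|\le\pi/2$ therefore excludes any $\Omega_k$ on the far side of $b$ from the band. Every term of the sum then equals $J_k$. On $B$, the function $D_0$ has the form (14), so Eq. (13) is an equality. Substituting into Eq. (22) shows that the total weight $J_0$ of $n_0$ is exactly Eq. (18).

We next remove the sharp lines while keeping stability. Expand $z^2/(z+iy)^2$ in powers of $1/(z+i)$, and let $R_y$ be the sum through the third power. For small $y$ and $\operatorname{Im}z\ge-\frac12$,

$$|R_y-1|\le\frac{Cy}{1+|z|},\qquad|(z+iy)^2R_y-z^2|\le\frac{Cy}{1+|z|^2}.$$

With $K_0=D_0-z^2$, set

$$D_y(z)=D_0(z+iy)R_y(z)=z^2+K_0(z+iy)+\Delta(z). \tag{23}$$

Then $D_y-z^2\in\mathcal A$, and $D_y$ has no zeros in the closed upper half plane. Equation (3) gives $\|K_0(\cdot+iy)\|_2\le J_0\sqrt{\pi/y}$, so by Cauchy–Schwarz

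$$\int_{\mathbb R}|\Delta|\,d\Omega\le C\,(y+J_0\sqrt y). \tag{24}$$

As $y\to0$, $D_y$ converges to $D_0$ boundedly and almost everywhere on $B$. Outside $B$, its cost is at most the broadened weight of $n_0$ there plus the error (24), and this tends to $\sum J_k$. Hence $\limsup\mathcal C(D_y)\le J_0$. The construction of §2 turns each $D_y$ into a stable finite network, which proves Result 2.

### 3.3 Power Scaling

Fix the band and the shape of the target, and write $W=\lambda W_0$. The noise power is then proportional to $1/\lambda$.

**Result 3.** *As $\lambda\to0$, $J_{\min}/J_{\rm M}\to1$. As $\lambda\to\infty$,*

$$J_{\min}=\frac{1+o(1)}6\left(\frac{\beta\ln\lambda}{\pi}\right)^3. \tag{25}$$

*By contrast, for large $\lambda$ every network with at most $N$ modes needs*

$$J\ge C_N\,\lambda^{3/(4N+3)}, \tag{26}$$

*where $C_N>0$ is independent of $\lambda$.*

For small $\lambda$, the equation $m_0=\sqrt2\,b$ has a solution $b=O(\lambda)$ below the band. There $w(b)=O(\lambda^2)$ and $\rho=\Omega^2W[1+O(\lambda^2)]$, so Eq. (18) reduces to Eq. (9).

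For large $\lambda$ and $b\ge2\Omega_2$, we have $-2\rho=\ln\lambda+2\ln b+O(1)$ uniformly on $B$. By continuity, $|m_0|=\sqrt2\,b$ has a solution with $|m_0|\sim\beta\ln\lambda/\pi$. At this solution,

$$|w(b)|\le\frac{|m_0|\,b}{b^2-\Omega_2^2}\to\sqrt2<\frac\pi2 .$$

Result 2 applies and gives $J_{\min}=|m_0|^3/6+O(b^2)$. This proves Eq. (25), and inverting it gives Eq. (2).

With $N$ modes, $D$ is rational. It has at most $2N$ poles, all in the lower half plane, and at most $2N+2$ zeros. Put $Y=\max(2J^{1/3},\Omega_2)$. Since $|K(iY)|\le J/Y$, we have $|D(iY)|\ge7Y^2/8$.

At least half of $B$ lies at distance $d=\beta/(8N+8)$ or more from every zero. For such $\Omega$, compare $D(\Omega)$ with $D(iY)$ factor by factor, using $|\Omega-iY|\le2Y$. Each pole lowers the modulus by at most a factor $3$, and each zero by at most a factor $1+2Y/d$. Thus $|D(\Omega)|\ge C_N'Y^{-2N}$ on half the band. Inserting this in $\pi J\ge\int_BW|D|^2d\Omega$ gives Eq. (26).

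The optimal networks therefore need less power than any passive design of fixed order, including negative inertia, by a factor that grows without bound.

### 3.4 Optical Loss

The lossless optimum relies on correlations that loss degrades. A simpler version uses only the enhanced mechanical response, as in Ref. [8]. Let $\eta>0$ be the detection efficiency, and suppose that every mode decays into unobserved ports at a rate of at least $\gamma\ge0$.

**Result 4.** *Fix a band $B'$ of width $\beta'$ that contains $B$ in its interior. Let $A$ be large, with $y=2\max(\gamma,e^{-A})\le1/A$. There is a stable finite network, with vacuum input and a fixed homodyne angle, for which*

$$J\le\frac{1+o(1)}6\left(\frac{2\beta'A}\pi\right)^3,\qquad S\le CA^3y\quad\text{on }B. \tag{27}$$

*If $\gamma=0$ and every output is attenuated by a fixed $\eta<1$, the least power is asymptotically eight times Eq. (25).*

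Apply §3.2 on $B'$ with constant $\rho=-A$ and $b=\sqrt2\,\beta'A/\pi$. For large $A$ its conditions hold, and $J_0\sim(2\beta'A/\pi)^3/6$. Choose an intermediate band $B''$, with its edges strictly between those of $B$ and $B'$. At heights up to $y$ above $B''$ we have $|\operatorname{Im}w|\ge A(1-Cy)$, and so $|D_0|\le CA^2e^{-A}\le CA^2y$.

Define

$$K_1(z)=D_y(z-iy/2)-(z-iy/2)^2,\qquad n_1=\frac2\pi\max(\operatorname{Im}K_1,0).$$

Then $K_1\in\mathcal A$, and $n_1$ generates it through Eq. (3). The estimate (24), applied on the shifted line, gives $\int n_1\le J_0(1+C\sqrt y)$. On $\pm B''$ we have $n_1\le CA^2y$.

Broadening $n_1$ by the half-width $y/2$ produces exactly $D_y$. The broadened density on $\pm B$ is at most $CA^2y+CJ_0y\le CA^3y$. Approximate it by finitely many modes, each decaying at the rate $y/2\ge\gamma$, and observe none of their ports. This damping is the same for all modes, so it is unchanged when they are rearranged into a chain. The network is stable and has $|D|\le CA^2y$ on $B$.

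For readout, add one mode of weight $A^2y$ that is resonant with the carrier. Give it the same unobserved decay and an observed port of unit decay rate. Its density is even, so $D$ is unchanged. The observed port has equal sideband couplings $p_0$, with $p_0^2$ of order $A^2y$. Its phase quadrature noise is uncorrelated with the radiation pressure, and Eq. (5) gives

$$S=\frac{|D|^2}{8\eta p_0^2}+p^2+q^2\le CA^3y.$$

This proves Eq. (27). For $\gamma=0$, taking $A=(1+o(1))\ln\lambda$ and letting $\beta'$ approach $\beta$ gives the upper bound in the last assertion.

For the matching lower bound, put $\epsilon=(1-\eta)/\eta$. In the notation of Eq. (6), any readout has $S\ge e^{-2r}\|u\|^2+\epsilon\|k\|^2$. Since $(p,q)=u-k$,

$$|D|\le2\|k\|(\|u\|+\|k\|)\le\|u\|^2+3\|k\|^2.$$

Thus $S\ge\min(e^{-2r},\epsilon/3)\,|D|$, and meeting the target forces $|D|\le C/\lambda$ on $B$. Now take $\varphi=\sin w$, with $w$ generated by the constant $\rho=-\ln\lambda$ on $B$. Equations (15) and (20) give

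$$m_2-\frac{m_0^3}6\le J+\frac2\pi\int_B|D|\cosh\rho\,d\Omega=J+O(1).$$

The left side is asymptotic to $(2\beta\ln\lambda/\pi)^3/6$, which completes the proof.

For small $\gamma>0$, choose $A=\ln(1/\gamma)$. The total quantum noise, including radiation pressure, is then at most $C\gamma\ln^3(1/\gamma)$. The arm loss limit of Ref. [13] applies also to active schemes, and in our notation it reads $S\ge\gamma\Omega^4/J$. Our network comes within a factor $C\ln^6(1/\gamma)$ of this limit throughout the band. At the same power and any fixed squeezing, Eq. (9) shows that a passive design without a spring misses it somewhere in the band by a factor of order $1/\gamma$ or more.

## 4 Advanced LIGO Prospects

The parameters $M=40$ kg, $L=4$ km and $P=800$ kW at 1064 nm give $J=(2\pi\times98.4\ \mathrm{Hz})^3$. Consider a target that lies a constant factor $\xi^2$ below the SQL in noise power, with no squeezing.

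Put $t=\Omega/b$ and $g=\ln[2\xi^{-2}(t^{-2}-1)]$. For the cases below, $-2\rho=g$ and $\tanh\rho=-1$ to better than one part in $10^3$. The conditions of Result 2 then integrate to

$$\sqrt2\,\pi=\Big[\,tg+2\operatorname{artanh}t\,\Big]_{t_1}^{t_2},\qquad J=\frac{b^3}{3\pi}\Big[\,t(1-t^2)(g-1)\,\Big]_{t_1}^{t_2}, \tag{28}$$

where $t_j=\Omega_j/b$. The remaining condition concerns $|w(b)|=\sqrt2+\frac1\pi\int g\,t^2dt/(1-t^2)$. Because $g$ decreases, $1/(1-t^2)$ may be replaced by its mean under the weight $t^2dt$ to obtain an upper bound. Table 1 lists the solutions.

**Table 1.** The best lossless noise at Advanced LIGO power, from Eq. (28), compared with the best without a spring, $\xi^{-2}=6\pi J/(\Omega_2^3-\Omega_1^3)$. Squeezing multiplies both by $e^{2r}$.

| Band (Hz) | $b/2\pi$ (Hz) | Bound on $\lvert w(b)\rvert$ | Optimal $\xi^{-2}$ | Mizuno $\xi^{-2}$ | Ratio |
|---|---|---|---|---|---|
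| 10–80 | 161.7 | 1.56 | $9.5\times10^2$ | 35 | 27 |
| 10–70 | 155.4 | 1.54 | $2.8\times10^3$ | 52 | 54 |
| 10–60 | 149.4 | 1.52 | $1.4\times10^4$ | 83 | 170 |

Over the three octaves from 10 to 80 Hz, a stable passive network can in principle hold the quantum noise amplitude about 30 times below the SQL. An ideal speed meter or variational readout would need 22 MW per arm to do the same.

These figures are lossless limits and do not forecast the performance of an observatory. An arm loss of 100 ppm already restricts $\xi^{-2}$ to about 500 at 80 Hz [13]. The thermal noise of Ref. [2] is comparable to the SQL in this band and is unaffected. Our bounds do not cover internal parametric gain, and we claim no advantage over Ref. [14] at high frequencies. Targets outside the conditions of Result 2 require the convex maximization (12), and we have not minimized the number of cavities.

Within passive optics, Eq. (12) gives the exact power for every noise curve. As mirror and coating losses fall, it sets the standard against which a recycling design can be judged.
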